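# On price equilibria in Hotelling's duopoly

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do the locations of two firms determine their prices in Hotelling's market with linear transport costs? When the firms are close, equilibria must be mixed, and Osborne and Pitchik (1987) left their characterization open. We prove that every pair of locations has exactly one equilibrium with finite expected prices, and we describe it by necessary and sufficient conditions. The proof bounds the dispersion of prices and then translates one equilibrium until it touches another. The condition on expected prices cannot be dropped. Without it, equilibrium profits can be arbitrarily large and every pair of locations is a subgame perfect outcome.

JEL Classification: C72, D43, L13, R32

## 1 Introduction

A theory of where firms locate has to say what they earn once they have located. In the model of Hotelling (1929), two firms choose sites on a segment and then set prices, and consumers bear a transport cost proportional to distance. Yet it has remained unknown whether the sites determine the firms' prices, or even their profits.

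The difficulty is that a firm can take the whole market by undercutting its rival by the distance between them. Vickrey (1964) and d'Aspremont, Gabszewicz and Thisse (1979) observed that this destroys Hotelling's pure price equilibrium when the firms are close. Dasgupta and Maskin (1986) showed that mixed equilibria exist. Much subsequent work has avoided them by making transport costs quadratic, while Catonini (2019) keeps linear costs and changes the solution concept.

The closest work is Osborne and Pitchik (1987). They identify a type of equilibrium in which each firm randomizes over at most two intervals, and prove that all equilibria are of this type for a subset of location pairs. They reduce the search for such an equilibrium to a nonlinear system and solve it approximately. From these computations they find that the firms locate about 0.27 from the ends of the market. They also report that they are unable to characterize the price equilibria completely. Two questions remain: whether other types of equilibrium exist at the other locations, and whether there can be several equilibria of their type. We know of no later answer to either.

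We answer both. At every pair of locations there is exactly one equilibrium with finite expected prices, and it has the form that Osborne and Pitchik found. If consumers have a large but finite willingness to pay and the sites are distinct, it is the only equilibrium of any kind.

The argument has two parts. First, a single-crossing property of profits implies that no firm spreads its prices over more than twice the distance between the firms. Second, market areas depend only on the difference between prices. Lowering all the prices of one equilibrium by a constant therefore translates its demand curves without changing their shape. We lower them until they first touch those of a second equilibrium, and show that contact is impossible unless the two coincide. This is in the spirit of the sliding method for elliptic equations (Berestycki and Nirenberg, 1991).

We also show that some restriction on prices is needed. For firms at the same site, Baye and Morgan (1999) and Kaplan and Wettstein (2000) construct heavy-tailed equilibria with positive profits, and Xefteris (2013) uses equilibria of this kind to support minimum differentiation. We prove that they exist at all locations, so the unrestricted game supports every location pair.

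Our results do not include a proof that the location game has a pure equilibrium when expected prices are finite. The value 0.27 remains a numerical finding. We do prove that the profit function on which it rests is uniquely defined and continuous.

## 2 A model of spatial duopoly

### 2.1 Setup

A unit mass of consumers is uniformly distributed on $[0,1]$. Each buys one unit from the firm with the lower sum of price and distance. Production is costless. We label the firms so that they are located at $x_1$ and $1-x_2$, at distance
$$z=1-x_1-x_2\ge 0 .$$
The consumers behind firm $i$, of mass $x_i$, form its *hinterland*. We write $j$ for the rival of $i$, and assume $z>0$ unless stated otherwise.

**Demand.** Suppose firm $i$ charges $p\ge0$ and its rival charges $q\ge0$. The mass of consumers who weakly prefer firm $i$ is
$$
\delta_i(p,q)=\begin{cases}1,& q\ge p+z,\\ x_i+(q+z-p)/2,& p-z\le q<p+z,\\ 0,& q<p-z.\end{cases}
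$$
A *tie* occurs when $p_i=p_j+z$ and $x_i>0$, so that a whole hinterland is indifferent. The two masses sum to more than one at a tie and to one otherwise. Ties are broken by an arbitrary measurable rule.

**Profits.** A strategy is a distribution $F_i$ on $[0,\infty)$. Let $S_j(q)=\Pr(p_j\ge q)$. Averaging $\delta_i$ over the rival's price gives
$$
D_i(p)=x_iS_j(p-z)+\frac12\int_{p-z}^{p+z}S_j(q)\,dq+x_jS_j(p+z),\qquad \pi_i(p)=pD_i(p).\tag{1}
$$
The function $D_i$ is nonincreasing and left-continuous, hence upper semicontinuous.

**Equilibrium.** A *price equilibrium* is a mixed Nash equilibrium with finite profits $u_1,u_2$. We call it *regular* if both expected prices are finite. In particular, equilibria with bounded supports are regular.

## 3 Existence and uniqueness of price equilibria

We begin by describing regular equilibria in terms of six numbers. We then show that these numbers are unique, and finally turn to the choice of locations.

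### 3.1 Describing the equilibria through their supports

**Proposition 1.** *In a regular equilibrium, the support of each firm's strategy lies in an interval of length $2z$.*

*Proof.* See Appendix B.2.

It follows that no equilibrium price can both strictly undercut the rival and be strictly undercut by it. A firm's prices divide into a high range $[r_i,b_i]$ and a low range aimed at the rival's high prices.

Given numbers with $0<r_i\le b_i\le r_j+z$ for both firms, put
$$a_i=r_j-z,\qquad e_i=b_j-z,\qquad h_i=S_j(b_i-z).$$
Then
$$a_i\le e_i\le r_i\le b_i\le a_i+2z.\tag{2}$$

**Proposition 2.** *A pair $(F_1,F_2)$ is a regular equilibrium if and only if there are such numbers $r_i,b_i$, and numbers $u_i>0$, for which the following hold for both firms.*

*a) The support of $F_i$ is $[a_i,e_i]\cup[r_i,b_i]$ if $a_i<e_i$, and $[r_i,b_i]$ if $a_i=e_i$. There is no atom below $b_i$, and ties have probability zero.*

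*b) $\pi_i=u_i$ on the support of $F_i$, and $\pi_i(e_i)\le u_i$.*

*c) $h_ib_i^2\le 2u_i$, with equality if $b_i<a_i+2z$.*

*In that case $r_i<b_i$ implies $x_i>0$. With $\kappa_i=1/(2x_i)$, the strategies satisfy*
$$
F_j(p-z)=\kappa_i\int_{r_i}^p \exp\big(\kappa_i(p-s)\big)\Big(\frac{2u_i}{s^2}-1\Big)ds\tag{3}
$$
*for $r_i\le p<b_i$, and*
$$
F_j(p+z)=(1-h_i)\exp\big(-\kappa_j(p-a_i)\big)+\kappa_j\int_{a_i}^p \exp\big(-\kappa_j(p-s)\big)\frac{2u_i}{s^2}\,ds\tag{4}
$$
*for $a_i\le p<e_i$.*

*Proof.* See Appendix B.3.

The six numbers $(r_i,b_i,u_i)_{i=1,2}$ thus determine the strategies, with any remaining mass placed at $b_i$. A pure equilibrium is the case $r_i=b_i$ for both firms. The shape of the strategies, and the differential equations behind (3) and (4), are due to Osborne and Pitchik (1987). The proposition shows that this shape is necessary at all locations and that conditions a)–c) rule out every deviation.

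### 3.2 Regular equilibrium

**Theorem 1.** *At every pair of locations, including $z=0$, there is exactly one regular equilibrium. It does not depend on the tie-breaking rule, and its prices are at most $\min\{4/3,\,5z\}$.*

*Proof.* See Appendix B.4.

To see the idea, note that a firm's demand curve lies below the hyperbola $u_i/p$ and meets it on the firm's support. If we lower all the prices of another equilibrium by $t>0$, its hyperbola becomes $\hat u_i/(p+t)$. When the second curve is rescaled to have the same slope as the first at a given price, it lies strictly higher there. The translated equilibrium therefore requires more demand at that price. We show that at first contact it supplies no more.

### 3.3 From price equilibria to location equilibria

Theorem 1 fails without regularity, even where a pure equilibrium exists.

**Theorem 2.** *At every pair of locations, including $z=0$, and for every $c>0$, there is a price equilibrium in which both firms earn at least $c$.*

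*Proof.* See Appendix B.5.

A small probability that the rival charges a very high price acts like a group of captive consumers. When willingness to pay is unlimited, each firm can supply this protection to the other. The two theorems have opposite implications for the two-stage game.

**Corollary 1.** *Suppose the firms simultaneously choose locations and then simultaneously choose prices.*

*a) Regular equilibrium profits are continuous in the locations. Subgame perfect equilibria with regular pricing in every subgame exist. Their location strategies are exactly the Nash equilibria, pure or mixed, of the game with these profits.*

*b) Without regularity, every pair of locations is the outcome of a subgame perfect equilibrium.*

*Proof.* See Appendix B.6.

### 3.4 Discussion

#### 3.4.1 The role of willingness to pay

Regularity can be replaced by an assumption on consumers.

**Proposition 3.** *Let $z>0$, and suppose consumers buy only if price plus distance is at most $v$, where $7\le v<\infty$. Then the price game has exactly one equilibrium, the one in Theorem 1.*

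*Proof.* See Appendix B.7.

The constant 7 is chosen for convenience. The proposition shows that the multiplicity in Theorem 2 disappears under any sufficiently large finite bound on willingness to pay.

#### 3.4.2 Other geographies

The proofs use geography only through (1). The distribution of consumers within a hinterland is therefore irrelevant to Theorems 1 and 2.

Both theorems also cover the circular market studied by Kats (1995). On a circle of length one, firms at distance $d\le1/2$ have hinterlands of mass $1/2-d$ and compete along two arcs of length $d$. After prices are doubled, demand is given by (1) with $x_1=x_2=1/2-d$ and $z=2d$.

## 4 Concluding remarks

We have shown that locations determine prices in Hotelling's original model, provided that expected prices are finite. The equilibrium has the form computed by Osborne and Pitchik, so their location game involves no selection among regular price equilibria. Without the proviso, the model places no restriction on locations.

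Two problems remain. One is to prove that the location game with regular pricing has a pure equilibrium, which calls for quantitative estimates on the system in Proposition 2. The other is to extend the comparison argument to nonuniform densities between the firms and to markets in the plane.

## Appendix A Mathematical tools

### A.1 Existence of mixed equilibria

Consider finitely many players with compact metric strategy sets. If payoffs are continuous, a mixed equilibrium exists (Glicksberg, 1952).

Suppose instead that payoffs are given by a bounded, upper hemicontinuous correspondence with nonempty, compact, convex values. Then some measurable selection defines a game that has a mixed equilibrium (Simon and Zame, 1990). For a price game with a price ceiling, this gives an equilibrium under some tie-breaking rule.

### A.2 Gronwall's inequality

Let $f$ be bounded and measurable on $[\alpha,\beta]$, let $f^+=\max\{f,0\}$, and let $C\ge0$. If $f(p)\le C\int_\alpha^p f^+$ for all $p$, then $f\le0$. Indeed, iteration gives
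$$f^+(p)\le (\sup f^+)\,\frac{C^n(p-\alpha)^n}{n!}\quad\text{for every }n.$$
The same holds with $\int_p^\beta$ in place of $\int_\alpha^p$.

## Appendix B Proofs

When one firm $i$ is fixed, we drop its index and mark the rival's quantities with a prime. We write
$$x=x_i,\qquad y=x_j,\qquad S=S_j,\qquad U=2u_i,$$
and let $q$ denote the rival's price. The firm's support is $K$, with minimum $m$ and maximum $b$.

### B.1 Preliminaries

**Lemma B.1.** *A pair of strategies is an equilibrium with profits $u_1,u_2$ if and only if ties have probability zero and, for each firm, $\pi\le u$ everywhere with equality on $K$. In equilibrium, $m\ge u\ge z^2/8$.*

*Proof.* Actual profit never exceeds $\pi$, so the conditions are sufficient.

Conversely, take an equilibrium. The price $z/2$ sells at least $z/4$, so $u\ge z^2/8$. Actual profit equals $\pi$ outside a countable set, and left-continuity gives $\pi\le u$ everywhere. Almost every price the firm uses earns $u$. At such a price $\pi=u$, and actual expected demand equals $D$.

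Upper semicontinuity extends $\pi=u$ to all of $K$, which gives $m\ge u$. Since actual demands sum to one, $E[\delta_1+\delta_2]=1$, so ties have probability zero. ∎

For bounded supports, define
$$h=S(b-z),\qquad R=x+\frac{b'-b+z}{2},$$
so that $R+R'=1$. The bounds on $|m-m'|$ and $|b-b'|$ below, and the inequality $b\le 2R$, appear in Osborne and Pitchik (1987).

**Lemma B.2.** *In a regular equilibrium the supports are bounded, $|m-m'|\le z$ and $|b-b'|\le z$. Moreover:*

*i) $S(b+z)=0$, $h>0$ and $D(b)\le hR$;*

*ii) $h\le U/b^2$;*

*iii) $b\le 2x+2z$ and $b\le z+(4x+2y)/3\le 4/3$;*

*iv) $bR'\le 2z$.*

*Proof.* A finite mean gives $\pi(p)\le pS(p-z)\to0$ as $p\to\infty$, so $K$ is bounded. Since $\pi(p)=p$ for $p\le m'-z$, we have $m\ge m'-z$. Since $D(b)>0$, we have $h>0$ and $b\le b'+z$.

i) If $S(b+z)>0$, the rival has an atom at $b+z$. Its demand there is positive only if $y>0$ and the firm has an atom at $b$. A tie would then have positive probability. So $S(b+z)=0$, and (1) gives $D(b)\le hR$.

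ii) For $0<p<b$,
$$\frac up-\frac ub\ge D(p)-D(b)\ge\frac12\int_p^b\big(h-S(s+z)\big)\,ds .$$
Divide by $b-p$ and let $p\uparrow b$, using i) and the left-continuity of $S$.

iii) Parts i) and ii) give $hb^2\le U\le 2bhR$. Thus $b\le2R$, that is, $2b\le 2x+z+b'$. Combining this with $b'\le b+z$ gives the first bound. Combining it with $2b'\le 2y+z+b$ gives the second.

iv) This is clear if $b\le 2z$. Otherwise $D(b-2z)\ge h$, so $(b-2z)h\le u\le bhR$. ∎

### B.2 Proof of Proposition 1

We first prove the single-crossing property. It does not assume equilibrium.

**Lemma B.3.** *Suppose the rival's price lies in $[m',b']$, with $b'\le 2y+2z$. Let $s>0$ and $m'-z\le s<p\le m'+z$, and suppose $S(p+z)>0=S(p+3z)$. If $\pi(s)\ge\pi(p)$, then $\pi(s+2z)>\pi(p+2z)$.*

*Proof.* Put $d=p-s\le2z$, $T=S(p+z)$ and $\Delta=S(s+z)-T\ge0$. Since $S=1$ up to $p-z$, equation (1) gives
$$2D(s)-2D(p)\le 2y\Delta+d(1-T),\qquad 2D(s)\ge 2x+d+(2y+2z-d)T .$$
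The hypothesis says that $D(s)-D(p)\ge D(s)\,d/p$. Hence
$$2y\,\frac{p\Delta}{d}\ \ge\ 2x-s+(2y+2z+s)T.\tag{B.1}$$

For the two higher prices, (1) gives
$$2D(s+2z)-2D(p+2z)\ \ge\ 2x\Delta+dT+2yS(s+3z)-\int_s^pS(v+3z)\,dv\ \ge\ 2x\Delta+dT .$$
The last step holds because the integrand is at most $S(s+3z)$ and, as $b'\le2y+2z$, vanishes for $v>s+2y$.

If the conclusion fails, the left side is at most
$$\frac{2D(p+2z)\,d}{s+2z}\le\frac{(2x+2z)Td}{s+2z}.$$
Therefore
$$2x\,\frac{(s+2z)\Delta}{d}\le(2x-s)T .$$
This forces $0<s\le2x$, and then $p\Delta/d\le(s+2z)\Delta/d<T$. The left side of (B.1) is now at most $2yT$, while its right side exceeds $2yT$. This is a contradiction. ∎

*Proof of Proposition 1.* Suppose first that $b\le m'+3z$ for some firm. If $b>m+2z$, Lemma B.3 with $s=m$ and $p=b-2z$ gives $\pi(m+2z)>\pi(b)$, which is impossible. So $b\le m+2z$. Then $b'\le b+z\le m+3z$, and the same argument applies to the rival.

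It remains to exclude the case in which, for both firms,
$$\omega_i:=b_i-\rho_i>2z,\qquad\text{where }\rho_i=m_j+z .$$
In this case $b\ge b'-z>m+2z$, so Lemma B.2 iii) gives $m<2x$.

Put $g=\rho-m\in[0,2z]$ and $Q=x+z-g/2$, so that $Q+Q'=1$. We claim that
$$Q\rho\le m.\tag{B.2}$$
This is clear if $g=0$. Otherwise let $T=S(m+z)$ and
$$V=\frac12\int_{m'}^{m+z}S\ \ge\ (z-g/2)T.$$
Then $D(m)=x+g/2+V+yT$ and $D(\rho)\ge x+V$. The inequality $\pi(\rho)\le\pi(m)$ yields
$$0<g(x-m/2)\le T\,\big[my-g(z-g/2)\big].$$
The bracket is positive, so we may replace $T$ by 1. The result is $gQ\le m(1-Q)$, which is (B.2).

Adding (B.2) over the firms and using $m_1+m_2=\rho_1+\rho_2-2z$, we obtain
$$Q_2\rho_1+Q_1\rho_2\ge2z .$$

Label the firms so that $\omega_2\ge\omega_1$. The definitions give $R_1-Q_1=Q_2-R_2=(\omega_2-\omega_1)/2$. Lemma B.2 iii) and iv) give $R_1\ge(b_1-2z)/b_1>\rho_1/2$. Using iv) again,
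$$
\begin{aligned}
Q_2\rho_1+Q_1\rho_2&=R_2\rho_1+R_1\rho_2+\tfrac12(\omega_2-\omega_1)(\rho_1-\rho_2)\\
&\le R_2\rho_1+R_1\rho_2+(\omega_2-\omega_1)R_1\\
&=R_2b_1+R_1b_2-\omega_1\ \le\ 4z-\omega_1\ <\ 2z .
\end{aligned}
$$
This contradicts the previous display. ∎

### B.3 Proof of Proposition 2

**Necessity.** Take a regular equilibrium.

*Step 1: $b\le 2x+z+m'$.* Put $g=m+z-m'$. If $g\le2x$, the claim follows from $b\le m+2z$. Otherwise the rival's demand satisfies
$$D'(m+z)\ge y,\qquad D'(m')-D'(m+z)\le x+g/2<g.$$
Since $m'D'(m')\ge(m'+g)D'(m+z)$, it follows that $m'\ge y$. The claim now follows from $b\le z+(4x+2y)/3$.

*Step 2: for every $p\in K\setminus\{b\}$ and every $\varepsilon>0$,*
$$x\Pr\big(q\in[p-z,p-z+\varepsilon)\big)+y\Pr\big(q\in[p+z,p+z+\varepsilon)\big)>0.\tag{B.3}$$
Let $P=\Pr(p-z<q\le p+z)$. For $q\in K'$ in this range,
$$\delta(p,q)\ge x+\frac{q+z-p}2,\qquad \delta(b,q)\le x+\frac{q+z-b}2 .$$
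The second inequality holds because its right side is nonnegative by Step 1. Thus
$$\frac{P(b-p)}2\le D(p)-D(b)=\frac{u(b-p)}{pb},$$
and so $P<U/p^2$.

If (B.3) failed, the first and last terms of $D$ in (1) would be constant on $[p,p+\varepsilon]$. Then $\pi$ would have right derivative $u/p-pP/2>0$ at $p$, contradicting optimality.

*Step 3: there is no atom below $b$.* Suppose $p<b$ is an atom. If $x>0$, the rival has no atom at $p-z$, since ties have probability zero. Its demand also jumps down immediately after $p-z$. By Lemma B.1 it has no mass in $[p-z,p-z+\varepsilon)$ for small $\varepsilon$. (When $p\le z$, this follows from $m'>0$.) If $y>0$, the same reasoning applies at $p+z$. This contradicts (B.3).

*Step 4: the supports.* Define $r=\min\{m'+z,b\}$ for each firm. Then $e=b'-z$ and $a=\min\{m,e\}$, and (2) follows from Proposition 1 and Lemma B.2. By (B.3),
$$p\in K\setminus\{b\}\ \Longrightarrow\ p-z\in K'\ \text{ or }\ p+z\in K'.\tag{B.4}$$
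Hence $K\subseteq[m,e]\cup[r,b]$.

Suppose $m<e$ and $[m,e]\not\subseteq K$. Since $b\ge e$, there are $p\in K$ and $\varepsilon>0$ with $p+\varepsilon<e$ and $(p,p+\varepsilon)\cap K=\emptyset$. We have $p+\varepsilon-z<m'$, and the rival has no atom at $p+z<b'$. So (B.3) gives a point $q\in K'\cap(p+z,p+z+\varepsilon)$.

This point satisfies $q<b'$, $q-z\notin K$ and $q+z>m+2z\ge b$, contradicting (B.4) for the rival. Thus $a<e$ implies $[a,e]\subseteq K$.

If $r<b$, then $m'<b-z$, and the same conclusion for the rival gives $[m',b-z]\subseteq K'$. Each $q\in[m',b-z)$ has $q<b'$ and $q-z<m$, so $q+z\in K$ by (B.4). Hence $[r,b]\subseteq K$.

Finally, if $m=e<r$, then $m$ is an isolated point of $K$. It is therefore an atom below $b$, which Step 3 excludes. This proves a).

Condition b) follows from Lemma B.1, and the inequality in c) is Lemma B.2 ii). On $[b,a+2z]$, demand is affine with slope $-h/2$. If this interval is not a point, optimality of $b$ requires $h\ge U/b^2$. This proves c).

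**Consequences of a)–c).** Now assume only a)–c). The proof of Lemma B.2 i) still applies, and c) then gives $b\le2x+2z$ as before. Put
$$\sigma(p)=S(p-z),\qquad \tau(p)=S(p+z)=\sigma(p+2z).$$
By a),
$$\sigma=1\text{ on }(-\infty,r],\qquad\sigma=h\text{ on }[b,a+2z],\qquad\tau=0\text{ on }(e,\infty).$$

For $p>r$ we have $2D(p)=2x\sigma(p)+\int_p^\infty\sigma$. Therefore
$$2x\sigma(p)+\int_p^\infty\sigma=\frac Up\qquad\text{on }[r,b].\tag{B.5}$$
At $p=r$, this follows from $S(b+z)=0$ if $r=b$, and by taking right limits if $r<b$.

We also have $U\ge r^2$. If $r=b$, this is c) with $h=1$. If $r<b$, then (B.5) gives $U/r-U/p\ge\int_r^p\sigma$ for $p\in(r,b]$. Divide by $p-r$ and let $p\downarrow r$.

Consequently,
$$\Gamma(p):=\frac Up-\frac Ur-(r-p)=\int_p^r\Big(\frac U{s^2}-1\Big)ds$$
has a nonnegative integrand for $0<p\le r$. For these $p$, equation (1) and (B.5) at $r$ give
$$2D(p)-\frac Up=2y\tau(p)-\int_p^\infty\tau-\Gamma(p).\tag{B.6}$$
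If $a<e$, both sides vanish on $[a,e]$. At $p=a$ this forces $y>0$. Applied to the rival, it shows that $r<b$ forces $x>0$.

Equations (B.5) and (B.6) now show that $\sigma$ and $\tau$ are continuously differentiable on $[r,b]$ and $[a,e]$ respectively, whenever these intervals are nondegenerate. There,
$$2x\,\frac{d\sigma}{dp}=\sigma-\frac U{p^2},\quad\sigma(r)=1,\qquad\qquad 2y\,\frac{d\tau}{dp}=1-\tau-\frac U{p^2},\quad\tau(a)=h .$$
Solving gives (3) and (4).

**Sufficiency.** By Lemma B.1, it is enough to check $\pi(p)\le u$ at positive prices outside the support.

- On $(e,r)$, this follows from (B.6), since $\tau=0$ and $\Gamma\ge0$.
- On $(b,a+2z]$, demand is the tangent line to $u/p$ at $b$, by c).
- If $p>a+2z$ and $D(p)>0$, then $p-2z\in(a,e]$, so $\pi(a)=\pi(p-2z)$. Lemma B.3 gives $\pi(p)<\pi(a+2z)\le u$.
- On $[b-2z,a]$, demand has slope $-(1-h)/2$. Since $1-h\le1\le U/p^2$ there, the inequality $\pi(a)\le u$ extends to the left.
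- If $m'-z\le p<b-2z$, then $p+2z\in[r,b)$, so $\pi(p+2z)=\pi(b)$. Lemma B.3 gives $\pi(p)<\pi(b-2z)\le u$.
- If $p<m'-z$, then $\pi(p)=p<\pi(m'-z)$. The price $m'-z\le a$ has already been covered. ∎

### B.4 Proof of Theorem 1

**The case $z=0$.** Zero prices form an equilibrium. Suppose one firm earns a positive profit in a regular equilibrium. Its prices are bounded away from zero, so the other firm also earns a positive profit.

Both supports are then bounded, as in Lemma B.2, and $S_j(b_i)>0$ for both firms. So both have an atom at a common highest price, and one gains by undercutting. Profits are therefore zero, which forces both prices to be zero.

From now on, $z>0$.

**Existence and the bound on prices.** Restrict prices to $[0,3]$. By Appendix A.1, an equilibrium exists under some tie-breaking rule. The proofs of Lemma B.1 and of Lemma B.2 i)–iii) apply to this game. Thus ties have probability zero and prices are at most $4/3$. A price above 3 would sell nothing, so Lemma B.1 gives an equilibrium of the unrestricted game under every rule.

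Some firm has $R'\ge1/2$. By Lemma B.2 iv), it has $b\le4z$, and then $b'\le5z$.

**Uniqueness.** Take two regular equilibria, and mark the second with hats. Define
$$t=\max_{i=1,2}\ \max\Big\{\hat r_i-r_i,\ \ \hat b_i-b_i,\ \ \hat r_i\Big(1-\sqrt{U_i/\hat U_i}\Big)\Big\}.\tag{B.7}$$
It suffices to prove $t\le0$. That gives $\hat r_i\le r_i$, $\hat b_i\le b_i$ and $\hat U_i\le U_i$. Exchanging the equilibria gives equality, and (3) and (4) then give the same strategies.

Suppose $t>0$. Lower all prices in the second equilibrium by $t$, and mark the result with tildes:
$$\tilde r=\hat r-t,\qquad \tilde\sigma(p)=\hat\sigma(p+t),\qquad \tilde h=\hat h,$$
and likewise for $\tilde a,\tilde e,\tilde b,\tilde\tau,\tilde\Gamma$. By (B.7), for both firms,
$$\tilde a\le a,\qquad\tilde e\le e,\qquad\tilde r\le r,\qquad\tilde b\le b .$$

Write $\varphi(p)=U/p$ and $\tilde\varphi(p)=\hat U/(p+t)$. Optimality, (B.5) and (B.6) give
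$$2x\sigma(p)+\int_p^\infty\sigma\le\varphi(p)\quad\text{for }p\ge r,\text{ with equality on }[r,b],\tag{H}$$
$$2y\tau(p)-\int_p^\infty\tau\le\Gamma(p)\quad\text{for }0<p\le r,\text{ with equality on }[a,e]\text{ if }a<e.\tag{L}$$
The same statements hold with tildes, for $p>-t$.

For $p>0$, let
$$c(p)=\frac{U(p+t)^2}{\hat U\,p^2}$$
be the ratio of the slopes of $\varphi$ and $\tilde\varphi$. This function is decreasing, and
$$c(p)\,\tilde\varphi(p)>\varphi(p).\tag{B.8}$$
The third entry in (B.7) ensures that $c(\tilde r)\ge1$ whenever $\tilde r>0$. If that entry attains the maximum, then $\tilde r>0$ and $c(\tilde r)=1$.

*Step 1: comparing the rival's high prices.* We claim that
$$c(\tilde r)\,\tilde\tau\le\tau\quad\text{on }[a,\infty),\qquad\text{if }a<e\text{ and }\tilde r\ge a.\tag{B.9}$$
In all other cases $\tilde e\le a$, so $\tilde\tau=0$ on $(a,\infty)$.

To prove (B.9), note that $a>0$ and $y>0$, and put $c=c(\tilde r)\ge1$. For $a\le p\le\tilde r$, the monotonicity of $c(\cdot)$ gives
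$$c\,\tilde\Gamma(p)=\int_p^{\tilde r}\Big(\frac{c\,\hat U}{(s+t)^2}-c\Big)ds\le\int_p^{\tilde r}\Big(\frac U{s^2}-1\Big)ds\le\Gamma(p).$$
Let $f=c\tilde\tau-\tau$. Above $\tilde e$ we have $f\le0$. On $[a,\tilde e]$, subtract the equality in (L) from $c$ times the translated inequality. This gives
$$2yf(p)\le\int_p^\infty f\le\int_p^{\tilde e}f^+ .$$
Gronwall's inequality proves (B.9).

*Step 2: the third entry in (B.7) does not attain the maximum.* Suppose it does for some firm, so that $c(\tilde r)=1$. We show that $\tilde\sigma\le\sigma$ everywhere. Up to $r$ this holds because $\sigma=1$.

Suppose $r<b$, so that $x>0$, and let $p\in[r,b]$. Subtract from (H) its value at the left endpoint, in each equilibrium:
$$
\begin{aligned}
2x\big(\tilde\sigma(p)-1\big)-\int_{\tilde r}^p\tilde\sigma&\le\tilde\varphi(p)-\tilde\varphi(\tilde r)\le\varphi(p)-\varphi(\tilde r),\\
2x\big(\sigma(p)-1\big)-\int_r^p\sigma&=\varphi(p)-\varphi(r).
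\end{aligned}
$$
The second inequality in the first line uses $c(s)\le1$ for $s\ge\tilde r$. With $f=\tilde\sigma-\sigma$, subtraction gives
$$2xf(p)\le\int_r^pf-\Gamma(\tilde r)\le\int_r^pf^+ .$$
So $f\le0$ on $[r,b]$ by Gronwall's inequality.

On $[b,a+2z]$ we have $\tilde\sigma\le\tilde\sigma(b)\le h=\sigma$. Above $a+2z$, Step 1 applies. Thus $\tilde\sigma\le\sigma$ everywhere, and
$$\tilde\varphi(\tilde r)=2x+\int_{\tilde r}^\infty\tilde\sigma\ \le\ 2x+(r-\tilde r)+\int_r^\infty\sigma=\varphi(\tilde r)-\Gamma(\tilde r)\le\varphi(\tilde r).$$
This contradicts (B.8).

*Step 3: neither firm satisfies either of the conditions*
$$\text{(I)}\quad\tilde a=a<e,\qquad\qquad\text{(II)}\quad\tilde b=b<a+2z .$$
Suppose one of them holds. Then $\tilde b>0$. Put $c_0=c(\tilde b)$, so that $c_0\le c(\tilde r)$ whenever $\tilde r>0$.

We first show that $c_0\tilde h\le h$. Under (I), this follows from (B.9) at $a$, because $\tilde\tau(a)=\tilde h$ and $\tau(a)=h$. Under (II), Proposition 2 c) gives $\tilde h\le\hat U/(b+t)^2$ and $h=U/b^2$, with the same result.

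It follows that $c_0\tilde\sigma\le c_0\tilde h\le h\le\sigma$ on $[\tilde b,a+2z]$. By Step 1, $c_0\tilde\sigma\le\sigma$ also holds above $a+2z$. Since $\tilde\sigma$ vanishes above $\tilde b+2z$, the equality in (H) at $\tilde b$ gives
$$c_0\,\tilde\varphi(\tilde b)\le2x\sigma(\tilde b)+\int_{\tilde b}^{\tilde b+2z}\sigma\le2D(\tilde b)\le\varphi(\tilde b).$$
This again contradicts (B.8).

*Step 4: conclusion.* By Step 2, some firm has $\tilde r=r$ or $\tilde b=b$. If $\tilde r_j=r_j$, then $\tilde a_i=a_i$. Since (I) fails, $a_i=e_i$. Then $\tilde e_i=e_i$, which means $\tilde b_j=b_j$. So in either case some firm, say $i$, has $\tilde b_i=b_i$.

Since (II) fails, $b_i=a_i+2z$. By (2), $\tilde a_i\ge\tilde b_i-2z=a_i$, so $\tilde a_i=a_i$. Since (I) fails, $a_i=e_i$. Therefore
$$b_i=b_j+z\qquad\text{and}\qquad\tilde b_j=b_j .$$
The same reasoning now applies to firm $j$ and gives $b_j=b_i+z$. This is impossible because $z>0$. Hence $t\le0$. ∎

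### B.5 Proof of Theorem 2

We use perturbed games in which prices may be subject to a ceiling and each firm has an extra mass $\varepsilon\in[0,1]$ of captive consumers. The proof of Lemma B.1 applies to them. Thus, in equilibrium, ties have probability zero, and $p(D(p)+\varepsilon)\le u$ at all permitted prices, with equality on the support. In particular, $m\ge u/2$.

**Lemma B.4.** *Consider a sequence of such games whose locations converge to a pair with $z>0$, whose ceilings are absent or tend to infinity, and with $\varepsilon_n\to0$. Suppose equilibria $(F_1^n,F_2^n)$ converge weakly to $(F_1,F_2)$, with profits $u_i^n\to u_i\in(0,\infty)$. Then $(F_1,F_2)$ is an equilibrium of the limit game, with profits $u_i$.*

*Proof.* If $F_j$ has no atom at $p\pm z$, then $D_i^n(p)\to D_i(p)$, so $\pi_i(p)\le u_i$. Left-continuity extends this to all prices.

Each point $p$ in the support of $F_i$ is a limit of points $p_n$ in the supports of $F_i^n$. Since $\delta_i$ is jointly upper semicontinuous in prices and locations,
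$$\pi_i(p)\ge\limsup_n p_nD_i^n(p_n)=u_i .$$

Integrating the indifference conditions in the $n$th game gives
$$\sum_i u_i^n\int p^{-1}\,dF_i^n=1+2\varepsilon_n .$$
Prices are uniformly bounded away from zero, so in the limit
$$E[\delta_1+\delta_2]=\sum_iu_i\int p^{-1}\,dF_i=1.$$
Ties therefore have probability zero, and Lemma B.1 applies. ∎

*Proof of Theorem 2.* If $z=0$, take $S_1(q)=S_2(q)=c/q$ for $q\ge c$, as in Baye and Morgan (1999). Every price $p\ge c$ earns $c$, and lower prices earn less.

Let $z>0$. For $n\ge\max\{c,1\}$, take the game with ceiling $n$ and $\varepsilon_n=c/n$. By Appendix A.1 it has an equilibrium under some tie-breaking rule. Each firm earns at least $c$, since it can charge $n$.

We next bound profits uniformly in $n$. Consider a firm with $b\ge b'$. The argument for Lemma B.2 ii) gives $D(b)\le S(b-z)\le2u/b^2$, so
$$u=bD(b)+\frac{bc}n\le\frac{2u}b+c .$$
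If $b\ge4$, then $u\le2c$. Otherwise $u\le2b\le8$. Undercutting all the rival's prices shows that $u\ge m'-z$, so $u'\le2m'\le2(u+z)$.

For $0<p\le n$ we have $S_j^n(p+z)\le D_i^n(p)\le u_i^n/p$, and for $p>n$ the left side is zero. The strategies are therefore tight. Pass to a subsequence along which strategies and profits converge, and apply Lemma B.4. ∎

### B.6 Proof of Corollary 1

a) Regular equilibria are supported in $[0,4/3]$ and have profits at least $z^2/8$. By compactness, Lemma B.4 and uniqueness, the strategies and profits are continuous in the locations wherever $z>0$. The bound $5z$ on prices gives continuity at $z=0$.

The location game thus has continuous payoffs on $[0,1]^2$, and Glicksberg's theorem gives an equilibrium. Since each subgame has only one regular equilibrium, the last assertion follows.

b) At the desired locations, prescribe an equilibrium from Theorem 2 with $c=2$. At all other locations, prescribe the regular equilibrium. A firm that changes its location earns at most $4/3$. ∎

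### B.7 Proof of Proposition 3

With willingness to pay $v$, a firm's demand is at most $\delta$. It is unchanged when the firm's own price is at most $v-1$. Hence the regular equilibrium remains an equilibrium.

Conversely, take any equilibrium of this game. As in Lemma B.1, we have $u>0$, $\pi\le u$ on $(0,v-1]$, and $\pi\ge u$ on $K\subseteq(0,v]$. In particular, $h>0$ and $|b-b'|\le z$.

We also have $S(b+z)=0$. Otherwise the rival has an atom at $b+z$, where it can sell only to its hinterland and only when the firm charges exactly $b$. Its profit is positive, so $b$ is an atom of the firm's strategy. The firm would then gain by lowering that price slightly to capture these consumers. It follows that $u\le bhR$.

Choose a firm with $R\le1/2$, and suppose $b>2z$. The price $p=\min\{b-2z,\,v-1\}$ has $D(p)\ge h$, so $ph\le u\le bh/2$. Thus $p\le b/2\le v/2<v-1$. This gives $p=b-2z$ and $b\le4z$.

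All equilibrium prices are therefore at most $5z\le5$. Against them, prices above 6 sell nothing in either game, and the two games agree at prices up to $6\le v-1$. The equilibrium is a regular equilibrium of the original game, and Theorem 1 applies. ∎
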